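\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\LPC}{\operatorname{LPC}_{\infty}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\cdet}{c^{\mathrm{det}}}
\newcommand{\E}{\mathbb E}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{The Zero-Error Capacity of the $q$-ary Limited Permutation
Channel at Large Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the limited permutation channel of radius $r$, the transmitted word is
reordered so that no symbol moves by more than $r$ positions. We determine
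the asymptotic behavior of the zero-error capacity as $r\to\infty$, for
every alphabet size. For fixed $q\ge2$, the capacity in nats per symbol is
\[
 \frac{q-1}{2r}\bigl(\ln(4r)-\ln\ln r+o(1)\bigr).
\]
The codes keep $q-1$ symbols out of use at almost all times and store
information in short bursts between these absences. The converse holds for
arbitrary codes and reduces their size to a count of earliest-deadline
schedules. For $q=2$, we obtain the capacity up to an error
$O(r^{-3/2}\sqrt{\ln r})$. When $q$ may vary with $r$, the capacity is
asymptotic to $\frac1{2r}\ln\binom{q+2r-1}{2r}$ uniformly in $q$, and the
two quantities differ by $O(r^{-2/3})$. In particular, the large-alphabet
loss factor is $(2r/e)(1+O(r^{-2/3}))$. Finally, we determine the
asymptotic detecting capacity, which over a fixed alphabet is
asymptotically twice the correcting capacity.
\end{abstract}

\section{Introduction}
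\label{sec:intro}

A channel that delivers every symbol, but not necessarily on time, is a
basic model for packet reordering and for timing errors in storage. Langberg,
Schwartz, and Yaakobi~\cite{LSY17} formalized its worst-case version as the
$\ell_\infty$-limited permutation channel $\LPC(r)$. The input is an
arbitrary $q$-ary word, and an adversary may apply any permutation that
displaces each symbol by at most $r$. The central problem is to find the
zero-error capacity. We denote it by $c_q(r)$ and measure it in nats per
symbol.

Most of the progress has concerned $r=1$. Chee et al.~\cite{CKLNVZ16}
introduced string-concatenation codes that improved the rates
of~\cite{LSY17}. Ben Shimon and Zabokritskiy~\cite{BZ26a,BZ26b} developed
finite criteria that certify such codes, and obtained better rates for
$q=2,3,5$. Kova\v{c}evi\'c, Kiah, and Goyal~\cite{KKG25} made further
improvements for small nonbinary alphabets. For large alphabets,
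\cite{BZ26b} places the radius-one loss factor $q/e^{c_q(1)}$ between the
golden ratio and $1.82560995$.

Much less is known for general $r$. Constructions appear
in~\cite{LSY17,CKLNVZ16}, and the criterion of~\cite{BZ26b} can verify a
given block set at any radius. Counting the multisets in windows of length
$r+1$, as in~\cite{LSY17}, gives $c_q(r)\le(1+o(1))(q-1)(\ln r)/r$ for fixed
$q$. To our knowledge, the leading term of $c_q(r)$ had not been determined
for any alphabet size.

We determine the first three terms. For every fixed $q\ge2$,
\begin{equation}\label{eq:main}
 c_q(r)=\frac{q-1}{2r}
 \left(\ln(4r)-\ln\ln r+O_q\!\left(\frac{\ln\ln r}{\ln r}\right)\right);
\end{equation}
see Theorem~\ref{thm:main}. Each term has a combinatorial meaning. If a
symbol is absent from $2r+1$ consecutive positions, then its earlier and
later copies cannot be mixed up. We call such an absence a \emph{lock}. At
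most $q-1$ symbols can be locked at once, so there is room for about $q-1$
locks per $2r$ positions. Before each lock, the encoder chooses one of two
symbols and sends a burst of it. The best burst lengths are of order
$2r/\ln r$. The two choices together account for the quantity
$\ln(4r/\ln r)$ in~\eqref{eq:main}.

The harder part is to show that no code does better. A general codeword
need not contain any lock, since a few scattered copies of a symbol can
interrupt every long absence. We therefore retain only every $h$-th copy of
each symbol, for a suitable $h$, and look for locks in the resulting
skeleton. The skeleton gives each word a signature, and words with equal
signatures have a common output. A scheduling argument counts the
signatures sharply enough to recover the constant $4$.

The closest exactly solved models are the shift and timing channels
of~\cite{Krachkovsky94,KP14,KST17}. There, particles move among empty cells
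without overtaking each other, and only the particles have bounded
displacement. Following a burst by a long empty stretch, and covering the
input space by cutting such stretches into equal pieces, are ideas from that
work. In $\LPC(r)$, all $q$ symbols have bounded displacement and compete
for the same positions. Our construction and converse are designed to
handle this interaction.

Formula~\eqref{eq:main} is not uniform in $q$. For growing alphabets we use
words that advance cyclically through the alphabet at a bounded speed. The
usual benchmark in this regime splits the alphabet into $2r+1$ classes and
uses them periodically, as in the permutation codes of~\cite{KLTT10,TS10}.
Its loss factor is $2r+1$. We show that the optimal factor is asymptotically
smaller by a factor of $e$.

All our optimality results are asymptotic in $r$. They do not give the exact
capacity at a fixed radius, and they do not improve the numerical bounds for
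$r=1$.

\subsection*{Our contributions}

\begin{enumerate}[leftmargin=*]
\item \textbf{The capacity over every fixed alphabet.}
We prove~\eqref{eq:main} by a construction and a matching converse. This
determines $c_q(r)$ up to $o(1/r)$.

\item \textbf{A sharper binary formula.}
Let $\xi_r>1$ solve $\xi^{2r+1}=\xi^{2r}+2$. Then
$c_2(r)=\ln\xi_r+O(r^{-3/2}\sqrt{\ln r})$. An explicit set of $2r+2$ blocks
attains this rate.

\item \textbf{A formula uniform in the alphabet size.}
The ratio of $c_q(r)$ to $\frac1{2r}\ln\binom{q+2r-1}{2r}$ tends to one
uniformly in $q$, and their difference is $O(r^{-2/3})$ with an absolute
constant.

\item \textbf{Error detection.}
The uniform formula holds for detection with $r+1$ in place of $2r$. For
fixed $q$, we determine the first two terms of the detecting capacity.
\end{enumerate}

Section~\ref{sec:prelim} introduces the notation and three tests for
confusability. Section~\ref{sec:codes} constructs the fixed-alphabet codes.
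Section~\ref{sec:converse} proves the converse and the binary refinement.
Section~\ref{sec:uniform} treats growing alphabets, and
Section~\ref{sec:detection} treats detection. Open problems and a conclusion
follow.

\section{Preliminaries}
\label{sec:prelim}

We first define the channel and its two capacities. We then express
confusability through the positions of individual symbols, which is the form
used in all later proofs.

\subsection{Channel model and coding notions}

Let $q\ge2$, $r\ge1$, $\Sigma_q=\{0,\ldots,q-1\}$, and
$[n]=\{1,\ldots,n\}$. The ball $B_r(x)$ about $x\in\Sigma_q^n$ consists of
the words $x_{\pi(1)}\cdots x_{\pi(n)}$, where $\pi$ ranges over the
permutations with $|\pi(i)-i|\le r$ for all $i$. Two words are
\emph{confusable} if their balls intersect. A code is \emph{correcting} if
no two distinct codewords are confusable. It is \emph{detecting} if no
codeword lies in the ball of another. Let $A_q(n;r)$ be the maximum size of
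a correcting code of length $n$, and put
\[
 c_q(r)=\limsup_{n\to\infty}\frac1n\ln A_q(n;r).
\]
Define $\cdet_q(r)$ in the same way from detecting codes. The base-$q$
capacity used in~\cite{BZ26b} is $c_q(1)/\ln q$.

The allowed permutations are closed under inversion. Hence $y\in B_r(x)$ if
and only if $x\in B_r(y)$, and any two words in one ball are confusable.
Also, $B_r(x)B_r(y)\subseteq B_r(xy)$, so concatenations of confusable pairs
are confusable.

Constants in $O_q(\cdot)$ may depend on $q$. We use Kolmogorov's inequality
in the following form: if $W_j$ is the $j$-th partial sum of independent
centered variables of variance $\sigma^2$, then
$\Pr(\max_{j\le T}|W_j|>\Delta)\le T\sigma^2/\Delta^2$.

\subsection{Occurrences and confusability}

The \emph{composition} of a word lists how often each symbol appears. The
\emph{occurrence} $(a,j)$ is the $j$-th copy of $a$ from the left, and
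$\pos_x(a,j)$ is its position in $x$. For words of equal composition, put
\[
 D(x,x')=\max_{a,j}|\pos_x(a,j)-\pos_{x'}(a,j)|.
\]
For unequal compositions, put $D(x,x')=\infty$. The first test is the
familiar fact that equal symbols may be matched in order.

\begin{lemma}[Ordered matching]
\label{lem:match}
We have $y\in B_r(x)$ if and only if $D(x,y)\le r$. In particular, words
with $D(x,x')>2r$ are not confusable.
\end{lemma}

\begin{proof}
If $y\in B_r(x)$, the first $j$ copies of $a$ in $x$ land at positions at
most $\pos_x(a,j)+r$. Thus $\pos_y(a,j)\le\pos_x(a,j)+r$, and symmetry gives
$D(x,y)\le r$. Conversely, matching equal occurrences defines an allowed
permutation. The last assertion is the triangle inequality.
\end{proof}

The condition $D(x,x')\le2r$ does not imply confusability, because several
occurrences may need the same output position. The next two lemmas give
conditions under which this obstruction disappears.

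\begin{lemma}[Common output]
\label{lem:midpoint}
Let $x,x'$ have the same composition. Call an occurrence \emph{far} if its
positions in $x$ and $x'$ differ by more than $r/2$. Let $F\le r/2$ be an
integer. Suppose that $D(x,x')\le2r-2F$ and that any $2r$ consecutive
positions of $x$ contain at most $F$ far occurrences. Then $x$ and $x'$ are
confusable.
\end{lemma}

\begin{proof}
Give an occurrence with positions $i$ in $x$ and $i'$ in $x'$ the key
$\lfloor(i+i')/2\rfloor$ if it is far, and the key $i$ otherwise. Sort the
occurrences by key, breaking ties arbitrarily, to obtain a word $z$.

The number of keys at most $k$ differs from $k$ by at most $F$. Indeed, only
far occurrences with $k-r<i\le k+r$ can contribute to the difference. Hence
every occurrence is placed in $z$ within $F$ of its key. The key of a far
occurrence is within $r-F$ of both $i$ and $i'$. Any other key is within
$r/2$ of both. Therefore $z\in B_r(x)\cap B_r(x')$.
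\end{proof}

\begin{lemma}[Windows of length $2r$]
\label{lem:window}
Any two words of length $2r$ with the same composition are confusable.
\end{lemma}

\begin{proof}
An occurrence with positions $i,i'$ must be assigned an output position in
\[
 [\max\{i,i'\}-r,\ \min\{i,i'\}+r]\cap[2r].
\]
All these intervals contain $r$ and $r+1$. By Hall's theorem, it suffices to
show that an interval $[u,v]$ with $1\le u\le r<v\le2r$ contains at most
$v-u+1$ of them.

It contains at most $2(r-u+1)$ of them. This is trivial for $u=1$, and for
$u>1$ one of $i,i'$ must lie in $[u+r,2r]$. Symmetrically, it contains at
most $2(v-r)$. The average of these two bounds is $v-u+1$.
\end{proof}

\section{Lock codes}
\label{sec:codes}

Throughout this section, $p=q-1$ and $d$ is the length of a lock. For
correction we take $d=2r+1$. The encoder runs $p$ staggered sequences of
locks, which we call \emph{tracks}. When a lock expires, two symbols are
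available: the released symbol and the symbol currently being sent. The
encoder sends a burst of one of them, locks it, and continues with the
other.

\subsection{The construction}

\begin{definition}[Lock word]
\label{def:lock}
Fix an ordering $(f_0,a_{1-p},\ldots,a_0)$ of $\Sigma_q$. An
\emph{instruction sequence} is a list $(\omega_i,k_i)_{i=1}^I$, with bits
$\omega_i$ and integers $k_i\ge0$. For $i=1,\ldots,I$, put
\[
 (a_i,f_i)=
 \begin{cases}
  (f_{i-1},a_{i-p}),&\omega_i=0,\\
  (a_{i-p},f_{i-1}),&\omega_i=1.
 \end{cases}
\]
Define times by $e_i=(i-1)\lfloor d/p\rfloor$ for $1\le i\le p$, and
$e_{i+p}=e_i+k_i+d$ for $1\le i\le I$. For an integer $K\ge1$, the sequence
is \emph{$K$-admissible} if
\[
 k_i\le K\quad\text{and}\quad e_{i+1}-e_i-k_i\ge2K
 \qquad(1\le i\le I).
\]
Its \emph{lock word} is the concatenation of the blocks
$a_i^{k_i}f_i^{\,e_{i+1}-e_i-k_i}$, for $i=1,\ldots,I$. This word has length
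$e_{I+1}$.
\end{definition}

By induction, $(f_i,a_{i-p+1},\ldots,a_i)$ is an ordering of $\Sigma_q$ for
every $i$. Thus $a_i$ differs from $f_i$ and from both symbols in each of
the next $p-1$ blocks. Consequently,
\begin{equation}\label{eq:lock}
 a_i\text{ does not occur at any position in }(e_i+k_i,\ e_i+k_i+d].
\end{equation}

\begin{example}[Binary lock words]
\label{ex:binary}
For $q=2$, $d=2r+1$, and $K=r$, the lock words are the concatenations of
blocks from
\[
 P_r=\{1^k0^{2r+1},\ 0^k1^{2r+1}:0\le k\le r\}.
\]
This is a block-concatenation code in the sense of~\cite{CKLNVZ16}, and
$P_1$ consists of four of the six blocks used there for $r=1$.
\end{example}

Two words with different burst lengths are separated by distance alone. Two
words that lock different symbols are separated because a common output
would be overcrowded.

\begin{theorem}[Separation of lock words]
\label{thm:separation}
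Let $x,x'$ be lock words of equal length, obtained from $K$-admissible
sequences whose first difference is at index $i$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\omega_i=\omega'_i$, then $D(x,x')\ge d$.
\item If $d=2r+1$, then $x$ and $x'$ are not confusable.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that the compositions agree. The two words share their first
$e_i$ symbols. We number positions and occurrences from the end of this
common prefix. Write $k=k_i$ and $k'=k'_i$, and assume $k\le k'$.

Suppose that $\omega_i=\omega'_i$. Then $k<k'$, and both words lock the same
symbol $a$. The occurrence $(a,k+1)$ has position $k+1$ in $x'$.
By~\eqref{eq:lock}, it has position at least $k+d+1$ in $x$. This proves
(i), and Lemma~\ref{lem:match} gives (ii) in this case.

Now suppose that $\omega_i\ne\omega'_i$. Then $x$ continues with
$a^kb^{2K}$ and $x'$ with $b^{k'}a^{2K}$, where $a\ne b$. Let $z$ be a
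common output. For $k<j\le2K$, the occurrence $(a,j)$ has position $k'+j$ in
$x'$ and position at least $d+j$ in $x$. By Lemma~\ref{lem:match}, its
position in $z$ lies in $[r+1+j,\ r+k'+j]$. Likewise, for $k'<j\le2K$, the
position of $(b,j)$ in $z$ lies in $[r+1+j,\ r+k+j]$.

Thus $4K-k-k'$ occurrences must fit into $[r+k+2,\ r+k'+2K]$, which has
$2K+k'-k-1$ positions. Since $k'\le K$, this is impossible.
\end{proof}

\subsection{The rate}

For $\beta\in\{1,2\}$, let $\theta_\beta(d)$ be the positive solution of
\[
 \beta e^{-\theta d}=1-e^{-\theta}.
\]
It tends to zero as $d\to\infty$. Taking logarithms gives
$\theta d+\ln(\theta d)=\ln(\beta d)+O(\theta)$, and hence
\begin{equation}\label{eq:theta}
 d\,\theta_\beta(d)=\ln(\beta d)-\ln\ln d
 +O\!\left(\frac{\ln\ln d}{\ln d}\right).
\end{equation}
A single track, with $\beta$ choices of the bit and unrestricted bursts,
would have rate $\theta_\beta(d)$. Admissibility requires the $p$ tracks to
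stay apart. The next proposition shows that this costs very little.

\begin{proposition}[Rate of lock codes]
\label{prop:rate}
Fix $q$ and $\beta\in\{1,2\}$, and let $d$ be sufficiently large. There is
an integer $K$ such that, for infinitely many $n$, at least
\[
 \exp\!\left(n\Bigl(p\,\theta_\beta(d)
 -O_q\Bigl(\frac1{d\ln d}\Bigr)\Bigr)\right)
\]
$K$-admissible sequences, all with the same number of instructions, have
lock words of length $n$. For $\beta=1$, all their bits can be taken to be
zero.
\end{proposition}

\begin{proof}
Write $\theta=\theta_\beta(d)$, and put
\[
 \Delta=\lfloor d/(11p)\rfloor,\qquad K=3\Delta,\qquad
 T=\lfloor\theta^2\Delta^2/2\rfloor.
\]
By~\eqref{eq:theta}, $T$ has order $\ln^2d$. The distribution
$\Pr(k)=(1-e^{-\theta})e^{-\theta k}$ on the nonnegative integers has mean
$\mu\le1/\theta\le\Delta$ and variance at most $1/\theta^2$.

Call a list of $T$ nonnegative integers \emph{balanced} if its $j$-th
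partial sum is within $\Delta$ of $j\mu$ for every $j$. Its entries are then
at most $\mu+2\Delta\le K$. By Kolmogorov's inequality, $T$ independent
samples form a balanced list with probability at least $1/2$. A balanced
list has at most $2\Delta+1$ possible totals. For some total $V$, the
balanced lists with that total therefore have probability at least $1/d$.
Each has probability $\beta^Te^{-\theta(Td+V)}$, so their number $M$
satisfies
\begin{equation}\label{eq:M}
 \beta^TM\ge e^{\theta(Td+V)}/d.
\end{equation}

For each $\tau\in[p]$, let the bursts
$k_\tau,k_{\tau+p},k_{\tau+2p},\ldots$ of track $\tau$ be a concatenation of
$m$ such lists. Choose the bits freely if $\beta=2$, and set them to zero if
$\beta=1$. The sums of the first $j$ bursts on any two tracks differ by at
most $2\Delta$. Hence
\[
 e_{i+1}-e_i\ge\lfloor d/p\rfloor-2\Delta\ge3K.
\]
When $p$ divides $i$, we also use
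$d-(p-1)\lfloor d/p\rfloor\ge\lfloor d/p\rfloor$ and the nonnegativity of
the extra burst on the first track. Thus every resulting sequence is
$K$-admissible.

There are $(\beta^TM)^{pm}$ sequences, and each lock word has length
$e_{mTp+1}=m(Td+V)$. By~\eqref{eq:M}, the rate is at least
$p\theta-p(\ln d)/(Td)$.
\end{proof}

\section{The fixed-alphabet capacity}
\label{sec:converse}

We now show that lock codes are optimal up to the error term
in~\eqref{eq:main}. We first assign a signature to every word, so that a
correcting code contains at most one word with each signature. We then count
the signatures.

\subsection{Skeletons and signatures}

Fix $q$, and let $\ell$ be sufficiently large in terms of $q$. We will take
$\ell=2r$ for correction and $\ell=r+1$ for detection. Put
\[
 g=\lceil\ln^2\ell\rceil,\qquad \lambda=8g,\qquad
 h=\left\lfloor\frac{\ell}{\lambda+23q}\right\rfloor.
\]
Then
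\begin{equation}\label{eq:param}
 h\lambda=\ell\bigl(1-O_q(\ln^{-2}\ell)\bigr),\qquad
 \ell/h+q\le9g.
\end{equation}

Let $x\in\Sigma_q^n$. Its \emph{skeleton} is the subsequence formed by the
occurrences $(a,h),(a,2h),\ldots$ of all symbols $a$. Let $N_a$ be the
number of copies of $a$ in the skeleton, and let $N=\sum_aN_a$. If a prefix
of $x$ contains exactly $t$ skeleton symbols, its length lies in
$[ht,h(t+q))$. In particular, $N\le n/h$.

Let $t_{a,1}<\cdots<t_{a,N_a}$ be the positions of $a$ in the skeleton, and
put $t_{a,0}=0$ and $t_{a,N_a+1}=N+1$. For $0\le j\le N_a$, the \emph{gap}
$(a,j)$ consists of the skeleton positions strictly between $t_{a,j}$ and
$t_{a,j+1}$. Write its length as
\[
 t_{a,j+1}-t_{a,j}-1=\lambda m_{a,j}+\rho_{a,j},
 \qquad 0\le\rho_{a,j}<\lambda.
\]
The array $(m_{a,j})$ is the \emph{profile} of $x$. Put $L=\sum m_{a,j}$ and
$S=\sum\rho_{a,j}$. There are $N+q$ gaps, and every skeleton position lies
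in exactly $q-1$ of them. Hence
\begin{equation}\label{eq:budget}
 \lambda L+S=(q-1)N.
\end{equation}
Thus $L$ counts the locks that fit in the skeleton, and $S$ measures the
unused room.

The \emph{packet} $(a,j)$ consists of the occurrences $(a,i)$ of $x$ with
$jh<i\le(j+1)h$. Every occurrence belongs to one packet. By the bound on
prefix lengths,
\begin{equation}\label{eq:packet}
 \text{packet $(a,j)$ lies in the interval }
 \bigl(ht_{a,j},\ h(t_{a,j+1}+q)\bigr)\text{ of }x.
\end{equation}

The profile nearly locates every gap. Indeed, with
$R_{a,j}=\sum_{i<j}\rho_{a,i}$, we have
\[
 t_{a,j}=j+\lambda\sum_{i<j}m_{a,i}+R_{a,j}.
\]
The sums $R_{a,j}$ are nondecreasing in $j$, so they are cheap to describe
approximately. Call the gap $(a,j)$ \emph{flagged} if
$\lfloor R_{a,j+1}/g\rfloor>\lfloor R_{a,j}/g\rfloor$. At most $S/g$ gaps
are flagged. The \emph{timing data} consist of the set of flagged gaps,
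together with the pair $(R_{a,j}\bmod g,\ \rho_{a,j})$ for each flagged gap.
By induction on $j$, these data determine every $\lfloor R_{a,j}/g\rfloor$.
They determine $R_{a,j}$ and $R_{a,j+1}$ exactly when $(a,j)$ is flagged.

For a flagged gap, put $t^-_{a,j}=t_{a,j}$ and $t^+_{a,j}=t_{a,j+1}$. For
any other gap, put
\[
 t^-_{a,j}=t_{a,j}-(R_{a,j}\bmod g),\qquad
 t^+_{a,j}=t^-_{a,j}+\lambda m_{a,j}+g.
\]
These numbers depend only on the profile and the timing data. An unflagged
gap satisfies $(R_{a,j}\bmod g)+\rho_{a,j}<g$. In both cases, therefore,
\begin{gather}
 t^-_{a,j}\le t_{a,j}<t_{a,j+1}\le t^+_{a,j},\label{eq:enclose}\\
 t^+_{a,j}-t^-_{a,j}\le
 \min\bigl\{\lambda(m_{a,j}+1),\ t_{a,j+1}-t_{a,j}+g\bigr\}.
 \label{eq:width}
\end{gather}

\begin{definition}[Signature]
For each gap $(a,j)$ and each $1\le i\le m_{a,j}$, the corresponding
\emph{record} is the number of occurrences of packet $(a,j)$ at positions at
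most $h(t^-_{a,j}+i\lambda)$ in $x$. The \emph{signature} of $x$ consists of
its composition, its profile, its timing data, and its $L$ records.
\end{definition}

\begin{lemma}[Equal signatures]
\label{lem:signature}
If $x,x'$ have the same signature, then $D(x,x')<h(\lambda+q)\le\ell$. If
$\ell=2r$, then $x$ and $x'$ are confusable.
\end{lemma}

\begin{proof}
By~\eqref{eq:packet} and~\eqref{eq:enclose}, packet $(a,j)$ lies in
$\bigl(ht^-_{a,j},\ h(t^+_{a,j}+q)\bigr)$ in both words. Cut this interval
just after each of the positions $h(t^-_{a,j}+i\lambda)$,
$1\le i\le m_{a,j}$. By~\eqref{eq:width}, every piece has at most
$h(\lambda+q)$ positions. Since the records agree, each occurrence lies in
the same piece in both words. This proves the first assertion.

Let $\ell=2r$, and suppose that packet $(a,j)$ contains a far occurrence.
Then
\[
 h(t^+_{a,j}-t^-_{a,j}+q)>r/2\ge h(2g+q),
\]
so~\eqref{eq:width} gives $t_{a,j+1}-t_{a,j}>g$, where the positions $t$
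refer to the skeleton of $x$.

If this packet meets an interval $(u,u+2r]$ of $x$, then
by~\eqref{eq:packet} the interval $[t_{a,j},t_{a,j+1}]$ meets
$[u/h-q,\ (u+2r)/h]$. The latter has length at most $9g$,
by~\eqref{eq:param}. For fixed $a$, the intervals $[t_{a,j},t_{a,j+1}]$ have
disjoint interiors, so at most $11$ values of $j$ qualify.

Hence any $2r$ consecutive positions of $x$ contain at most $F=11qh$ far
occurrences. We have $F\le r/2$ for large $r$, and
$h(\lambda+q)\le2r-2F$ by the choice of $h$. Lemma~\ref{lem:midpoint} now
applies.
\end{proof}

\subsection{Counting profiles}

The constant in~\eqref{eq:main} comes from the number of profiles. Recording
which of the $q$ symbols is locked each time would be too expensive. The
next lemma shows that one bit per lock is enough. Its first step is the
exchange argument behind earliest-deadline-first scheduling.

\begin{lemma}[One bit per lock]
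\label{lem:profiles}
Fix the numbers $N_a$ and $L$, and define $S$ by~\eqref{eq:budget}. If
$S\ge0$, at most $2^L\binom{S+L}{L}$ profiles have these parameters.
\end{lemma}

\begin{proof}
A \emph{realization} of a profile is a word $y\in\Sigma_q^N$ of composition
$(N_a)$, together with a family of \emph{$a$-locks} for each symbol $a$. The
$a$-locks are pairwise disjoint intervals of $\lambda$ positions in $[N]$
that contain no $a$. Exactly $m_{a,j}$ of them must be preceded by exactly
$j$ copies of $a$. The skeleton supplies a realization. For each profile,
fix a realization that minimizes the sum of the starting positions of all
locks.

\medskip\noindent\emph{The labeled locks determine the profile.}
Call $a$ \emph{free} at $t$ if no $a$-lock contains $t$. In that case, let
$\nxt_a(t)$ be the start of the first $a$-lock after $t$, or $\infty$ if
there is none. The symbol $f=y_t$ is free at $t$. We claim that
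\begin{equation}\label{eq:edf}
 \nxt_f(t)<\nxt_b(t)
 \quad\text{whenever $b\ne f$ is free at $t$ and $\nxt_b(t)<\infty$}.
\end{equation}
Suppose not, and put $e=\nxt_b(t)$. Both $b$ and $f$ are free throughout
$[t,e-1]$. If $y_{e-1}=b$, exchange $y_t$ and $y_{e-1}$. No $b$-lock or
$f$-lock meets $[t,e-1]$, so the result is a realization with the same
locks. We may thus assume that $y_{e-1}\ne b$. The $b$-lock starting at $e$
can now be moved one position to the left. This contradicts minimality and
proves~\eqref{eq:edf}.

It follows that $t$ carries a copy of $a$ preceding some $a$-lock if and
only if the following holds: $a$ is free at $t$, and $\nxt_a(t)$ is finite
and smaller than $\nxt_b(t)$ for every other free symbol $b$. This condition
involves only the labeled locks. They therefore determine the number of
copies of $a$ before each $a$-lock, and hence the profile.

\medskip\noindent\emph{Encoding the labeled locks.}
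We place the locks on $q-1$ tracks of $N$ cells each, scanning
$t=1,\ldots,N$. Suppose that $q-k$ locks contain both $t-1$ and $t$. Then
$k$ symbols and $k-1$ tracks are available for locks starting at $t$. If $i$
locks start there, then $i\le k-1$, because $y_t$ is available and remains
free. Moreover,
\[
 \binom ki=\frac k{k-i}\binom{k-1}i\le(i+1)\binom{k-1}i
 \le2^i\binom{k-1}i.
\]
For every $k$ and $i$, fix an injection from the $i$-subsets of $[k]$ to the
pairs consisting of an $i$-subset of $[k-1]$ and a string of $i$ bits. Apply
it to the set of newly locked symbols, numbering the available symbols and
tracks in increasing order. Place the new locks on the selected tracks in
increasing order of their symbols, and attach one of the bits to each. Then
erase the labels.

The same scan recovers the labels from the tracks and the bits. Laid end to
end, the tracks form a sequence of $L$ locks and $S$ empty cells. There are
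at most $\binom{S+L}L$ such sequences, and $2^L$ choices of the bits.
\end{proof}

\subsection{The matching upper bound}

\begin{proposition}[Number of signatures]
\label{prop:count}
Let $\Omega_n$ be the number of signatures of words in $\Sigma_q^n$. Then
\[
 \limsup_{n\to\infty}\frac{\ln\Omega_n}n\le\frac{q-1}{\ell}
 \left(\ln(2\ell)-\ln\ln\ell
 +O_q\!\left(\frac{\ln\ln\ell}{\ln\ell}\right)\right).
\]
\end{proposition}

\begin{proof}
There are polynomially many choices of the composition and of $L$. Fix them.
This also fixes $N$ and $S$. For every $s>0$, Lemma~\ref{lem:profiles}
bounds the number of profiles by
\[
 2^L\binom{S+L}L\le2^L(1+s)^{S+L}s^{-L}\le\bigl(2(1+1/s)\bigr)^Le^{sS}.
\]
The records have at most $(h+1)^L$ values. Each flagged gap carries one of
at most $\lambda^2$ pairs, so the number of timing data is at most
\[
 \sum_{B\le S/g}\binom{N+q}B\lambda^{2B}
 \le\lambda^{4S/g}(1+\lambda^{-2})^{N+q}
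 \le\exp\!\left(\frac{32S\ln\lambda}{\lambda}
 +\frac{N+q}{\lambda^2}\right).
\]

Choose $s=(\ln\ell-70\ln\ln\ell)/\lambda$, and put
$w=\ln\bigl(2(h+1)(1+1/s)\bigr)$. By~\eqref{eq:param},
\[
 w=\ln(2\ell)-\ln\ln\ell+O_q\!\left(\frac{\ln\ln\ell}{\ln\ell}\right).
\]
Since $32\ln\lambda=64\ln\ln\ell+O(1)$, we have $s\lambda+32\ln\lambda\le w$
for large $\ell$. The product of the three counts is therefore at most
\[
 \exp\!\left(wL+\frac{wS}\lambda+\frac{N+q}{\lambda^2}\right)
 =\exp\!\left(\frac{(q-1)wN}{\lambda}+\frac{N+q}{\lambda^2}\right),
\]
where we used~\eqref{eq:budget}. As $N\le n/h$, the limit superior is at
most $((q-1)w+1/\lambda)/(h\lambda)$. Now apply~\eqref{eq:param}.
\end{proof}

\begin{theorem}[Fixed-alphabet capacity]
\label{thm:main}
For every fixed $q\ge2$, as $r\to\infty$,
\[
 c_q(r)=\frac{q-1}{2r}
 \left(\ln(4r)-\ln\ln r+O_q\!\left(\frac{\ln\ln r}{\ln r}\right)\right).
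\]
\end{theorem}

\begin{proof}
For the lower bound, take $d=2r+1$ and $\beta=2$ in
Proposition~\ref{prop:rate}. By Theorem~\ref{thm:separation}, the resulting
lock words are distinct and form a correcting code. Its rate is evaluated
by~\eqref{eq:theta}.

For the upper bound, take $\ell=2r$. Lemma~\ref{lem:signature} gives
$A_q(n;r)\le\Omega_n$, and Proposition~\ref{prop:count} completes the proof.
\end{proof}

\subsection{A binary refinement}

Over two symbols, a direct cover can replace the skeleton. The relative
error then decays as a power of $r$.

\begin{theorem}[Binary capacity]
\label{thm:binary}
Let $d=2r+1$. For $\gamma\in\{0,3\}$, let $\vartheta_\gamma$ be the positive
solution of
\[
 2\sum_{k=0}^re^{-\vartheta(d+k)}
 +2\gamma\sum_{k=r+1}^{2r}e^{-\vartheta(d+k)}=1.
\]
Then $\vartheta_0\le c_2(r)\le\vartheta_3$ for every $r\ge1$. Consequently,
if $\xi_r>1$ solves $\xi^{2r+1}=\xi^{2r}+2$, then
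\[
 c_2(r)=\ln\xi_r+O\bigl(r^{-3/2}\sqrt{\ln r}\bigr).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:separation}, distinct concatenations of blocks from
$P_r$ with the same total length are not confusable. Their growth rate is
$\vartheta_0$, which proves the lower bound.

For the upper bound, read a word from the left, and end a piece as soon as
some symbol has appeared $d$ times in it. At most $4r$ symbols remain at the
end. Each piece has the form $ya$, where $y$ contains $2r$ copies of $a$ and
$k\le2r$ copies of the other symbol $b$. The displacement of an occurrence
between two binary words is the change in the number of opposite symbols
before it. By Lemma~\ref{lem:match}, we therefore have
$y\in B_r(a^rb^ka^r)$ when $k\le r$.

When $k>r$, let $\eta$ be the number of copies of $b$ before the $r$-th $a$
in $y$. Then $y\in B_r(z)$, where
\[
 z=\begin{cases}
  a^rb^{k-r}a^rb^r,&\eta\le k-r,\\
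  a^rb^ka^r,&k-r<\eta<r,\\
  b^ra^rb^{k-r}a^r,&\eta\ge r\text{ and }\eta>k-r.
 \end{cases}
\]
To check this, note that each occurrence in $y$ is preceded by between $0$
and $2r$ opposite symbols, and each $a$ by at most $k$. Thus no condition is
needed for the middle runs of $z$, which are preceded by $r$ opposite
symbols or, for $a$, by $k-r$. The stated condition on $\eta$ handles the
first and last runs.

The pieces with given $a$ and $k$ are thus covered by one ball if $k\le r$,
and by three balls otherwise. By induction on $n$, at most
$e^{\vartheta_3n}$ concatenations of their centers have length $n$. Allowing
an arbitrary remainder, we cover $\Sigma_2^n$ by $O_r(e^{\vartheta_3n})$
balls. Hence $c_2(r)\le\vartheta_3$.

Finally, put $f(\vartheta)=2e^{-\vartheta d}/(1-e^{-\vartheta})$ and
$\theta=\theta_2(d)=\ln\xi_r$. Then $f(\theta)=1$ and $(\ln f)'\le-d$.
By~\eqref{eq:theta},
$\delta:=e^{-\theta(r+1)}=O\bigl(\sqrt{(\ln r)/r}\bigr)$. For both values of
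$\gamma$, the left side of the defining equation is decreasing in
$\vartheta$ and lies between
\[
 f(\vartheta)\bigl(1-e^{-\vartheta(r+1)}\bigr)
 \quad\text{and}\quad
 f(\vartheta)\bigl(1+2e^{-\vartheta(r+1)}\bigr).
\]
For large $r$, it exceeds one at $\vartheta=\theta-4\delta/d$ and is below
one at $\vartheta=\theta+4\delta/d$. Both roots therefore lie within
$4\delta/d$ of $\theta$.
\end{proof}

The same polynomial gives the exact zero-error capacity of the timing
channel of~\cite{KP14} with at most two particles per slot and maximum delay
$2r$.

\section{Bounds uniform in the alphabet size}
\label{sec:uniform}

When $q$ grows with $r$, most symbols are absent from any given window, and
a different construction is more convenient. The benchmark is the rate of
multisets of size $\ell$,
\[
 U(q,\ell)=\frac1\ell\ln\binom{q+\ell-1}{\ell}.
\]
Splitting a word into windows of length $2r$ and applying
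Lemma~\ref{lem:window} gives
\begin{equation}\label{eq:upperU}
 c_q(r)\le U(q,2r).
\end{equation}

\subsection{Spiral codes}

The binomial coefficient above counts lists of $\ell$ nonnegative integers
with sum at most $q-1$. We impose the same restriction on every sliding
window, and read the integers as steps around the alphabet.

\begin{definition}[Spiral code]
The code $Z_n(q,d)$ consists of the words $x$ with
$x_i\equiv u_1+\cdots+u_i\pmod q$, where the $u_i$ are nonnegative integers
and every sum of at most $d$ consecutive $u_i$ is at most $q-1$.
\end{definition}

Distinct lists $(u_i)$ give distinct words. For $q=2$, this is the classical
run-length constraint. The passage from bounded consecutive sums to cyclic
orders appears in enumerative combinatorics~\cite{AJR20}. The optimal
distance-two permutation arrays of~\cite{BHMS24} can also be described by
cyclic-order conditions.

\begin{lemma}[Distance of spiral codes]
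\label{lem:spiral}
Distinct words $x,x'\in Z_n(q,d)$ satisfy $D(x,x')\ge d$.
\end{lemma}

\begin{proof}
Assume that the compositions agree. Let $y_i$ and $y'_i$ be the integer
partial sums, with $y_0=y'_0=0$. Let $i$ be the first index at which they
differ, say $y_i<y'_i$. The occurrence at position $i$ in $x$ has some
position $j>i$ in $x'$. Then $y'_j>y_i$ and $y'_j\equiv y_i\pmod q$, so
$y'_j\ge y_i+q\ge y'_{i-1}+q$. Thus $u'_i+\cdots+u'_j\ge q$, which forces
$j-i+1>d$.
\end{proof}

For $d=2r+1$, the code has a simple sequential decoder. Take the first
$\min\{i+r,n\}$ received symbols, and remove the multiset of the decoded
symbols $x_1,\ldots,x_{i-1}$. What remains contains $x_i$ and comes from
$x_i,\ldots,x_{i+2r}$. Hence $x_i$ is the first remaining symbol in the
cyclic order that starts at $x_{i-1}$, where $x_0=0$.

\subsection{The rate of spiral codes}

Let $\zeta(q,d)=\limsup_{n\to\infty}n^{-1}\ln|Z_n(q,d)|$. Put
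\[
 H(\mu)=\ln(1+\mu)+\mu\ln(1+1/\mu),
\]
the entropy of the geometric distribution with mean $\mu$. The usual entropy
bound for binomial coefficients gives $U(q,\ell)\le H((q-1)/\ell)$. To
approach this value, we confine a random walk to a narrow strip by a
standard blocking argument.

\begin{lemma}[Confined steps]
\label{lem:confine}
Let $\mu>0$ and $\sigma^2=\mu(1+\mu)$. If an integer $m$ satisfies
$m\sigma^2\ge1$ and $d\mu+36\sigma\sqrt m\le q-1$, then
$\zeta(q,d)\ge H(\mu)-(\ln80)/m$.
\end{lemma}

\begin{proof}
Let the $u_i$ be independent geometric variables of mean $\mu$, and put
$W_j=\sum_{i\le j}(u_i-\mu)$. Each step has variance $\sigma^2$ and fourth
central moment $9\sigma^4+\sigma^2$. Hence
$\E W_m^4\le10(m\sigma^2)^2$, and H\"older's inequality gives
$\E|W_m|\ge\sqrt{m\sigma^2/10}$. The positive and negative parts of $W_m$
have equal means. By Cauchy--Schwarz, $W_m$ therefore takes each sign with
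probability at least $1/40$.

Put $\Delta=9\sigma\sqrt m$. By Kolmogorov's inequality, a block of $m$
steps has a total of prescribed sign and all partial sums in
$[-\Delta,\Delta]$ with probability at least $1/40-1/81>1/80$. In each
successive block, prescribe the sign that points back toward zero. The walk
then lies in $[-\Delta,\Delta]$ at the end of every block, and in
$[-2\Delta,2\Delta]$ throughout. When $m$ divides $n$, this happens up to
time $n$ with probability at least $80^{-n/m}$.

On this event, any $d$ or fewer consecutive $u_i$ sum to at most
$d\mu+4\Delta\le q-1$. Each outcome in the event has probability
$\exp(-nH(\mu)-W_n\ln(1+1/\mu))$, and $W_n$ is bounded independently of $n$.
The number of outcomes is therefore as claimed.
\end{proof}

\begin{proposition}[Spiral codes approach the multiset bound]
\label{prop:spiral}
With absolute constants, for all $q\ge2$ and $\ell\ge1$,
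\[
 \zeta(q,\ell+1)\ge U(q,\ell)-O(\ell^{-2/3}),\qquad
 \zeta(q,\ell+1)\ge\bigl(1-O(\min\{q,\ell\}^{-2/3})\bigr)U(q,\ell).
\]
\end{proposition}

\begin{proof}
Put $\mu_0=(q-1)/\ell$ and $\nu=\ell\mu_0/(1+\mu_0)$. Then $\nu$ lies
between $\frac12\min\{q-1,\ell\}$ and $\min\{q-1,\ell\}$. Suppose first that
$\nu$ exceeds a sufficiently large absolute constant. Choose
\[
 \varepsilon=\nu^{-2/3},\qquad \mu=(1-2\varepsilon)\mu_0,\qquad
 m=\lfloor\ell\nu^{-1/3}/1296\rfloor.
\]
Then $\mu\ge\mu_0/2$ and $m\ge\ell\nu^{-1/3}/2592$, so
$m\sigma^2\ge m\mu\ge\nu^{2/3}/5184\ge1$. Also,
\[
 36\sigma\sqrt m\le\sqrt{\mu_0(1+\mu_0)\ell\nu^{-1/3}}=\varepsilon(q-1),
 \qquad
 (\ell+1)\mu\le(1-\varepsilon)(q-1),
\]
where the second inequality uses $1/\ell\le\varepsilon$. Thus
Lemma~\ref{lem:confine} applies with $d=\ell+1$.

Put $G=\mu_0\ln(1+1/\mu_0)$. Concavity of $H$ gives
\[
 H(\mu_0)-H(\mu)\le2\varepsilon\mu_0\ln(1+1/\mu)\le4\varepsilon G.
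\]
Since $G\ge\mu_0/(1+\mu_0)=\nu/\ell$, we also have $1/m=O(\varepsilon G)$.
Hence $\zeta(q,\ell+1)\ge H(\mu_0)-O(\varepsilon G)$. The relative estimate
follows from $G\le H(\mu_0)$. The additive estimate follows from
\[
 \varepsilon G=\ell^{-2/3}\,\mu_0(1+1/\mu_0)^{2/3}\ln(1+1/\mu_0),
\]
because the factor multiplying $\ell^{-2/3}$ is bounded on $(0,\infty)$.

If $\nu$ is bounded, the relative estimate is trivial, and either $q$ or
$\ell$ is bounded. For bounded $q$, we have
$U(q,\ell)=O(\ell^{-1}\ln(\ell+1))$, which gives the additive estimate. For
bounded $\ell$, allow all steps $u_i\le(q-1)/(\ell+1)$. This gives
$\zeta(q,\ell+1)\ge\ln(q/(\ell+1))$, while $U(q,\ell)\le\ln q$.
\end{proof}

\begin{theorem}[Uniform capacity formula]
\label{thm:uniform}
There is an absolute constant $C$ such that, for all $q\ge2$ and $r\ge1$,
\[
 U(q,2r)-Cr^{-2/3}\le c_q(r)\le U(q,2r).
\]
Moreover, $c_q(r)/U(q,2r)\to1$ as $r\to\infty$, uniformly in $q\ge2$.
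\end{theorem}

\begin{proof}
Lemmas~\ref{lem:match} and~\ref{lem:spiral} give $c_q(r)\ge\zeta(q,2r+1)$.
The first assertion now follows from~\eqref{eq:upperU} and
Proposition~\ref{prop:spiral}.

Given $\eta>0$, the relative estimate in that proposition makes the ratio at
least $1-\eta$ whenever $q$ and $r$ both exceed some $q_0(\eta)$. For each
of the finitely many $q\le q_0(\eta)$, we have
$U(q,2r)\sim(q-1)(\ln r)/(2r)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}[Large-alphabet loss factor]
\label{cor:loss}
The lower and upper limits of $q/e^{c_q(r)}$ as $q\to\infty$ both equal
$(2r/e)\bigl(1+O(r^{-2/3})\bigr)$.
\end{corollary}

\begin{proof}
As $q\to\infty$, we have $\ln q-U(q,2r)\to\frac1{2r}\ln(2r)!$. Apply
Stirling's formula and Theorem~\ref{thm:uniform}.
\end{proof}

\section{Error detection}
\label{sec:detection}

By Lemma~\ref{lem:match}, a code is detecting exactly when distinct
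codewords satisfy $D(x,x')\ge r+1$. The preceding arguments therefore apply
with shorter locks and windows. One difference remains. The choice of the
locked symbol was protected by overcrowding in a common output, and that
argument has no counterpart for detection.

\begin{theorem}[Detecting capacity]
\label{thm:detection}
For every fixed $q\ge2$, as $r\to\infty$,
\[
 \ln r-\ln\ln r-o(1)\le\frac{r\,\cdet_q(r)}{q-1}
 \le\ln(2r)-\ln\ln r+o(1).
\]
In particular, $\cdet_q(r)/c_q(r)\to2$. Uniformly in $q\ge2$, we have
$0\le U(q,r+1)-\cdet_q(r)=O(r^{-2/3})$ and $\cdet_q(r)/U(q,r+1)\to1$.
\end{theorem}

\begin{proof}
Take $d=r+1$ and $\beta=1$ in Proposition~\ref{prop:rate}. All bits agree,
so Theorem~\ref{thm:separation}(i) shows that the code is detecting. Its
rate is given by~\eqref{eq:theta}. For the upper bound, take $\ell=r+1$.
Words with equal signatures satisfy $D(x,x')\le r$ by
Lemma~\ref{lem:signature}, so Proposition~\ref{prop:count} applies. The
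ratio follows from Theorem~\ref{thm:main}.

Words with the same composition in each successive window of length $r+1$,
including the last partial window, satisfy $D(x,x')\le r$. Hence
$\cdet_q(r)\le U(q,r+1)$. On the other hand, $Z_n(q,r+2)$ is detecting by
Lemma~\ref{lem:spiral}. The uniform assertions now follow as in
Theorem~\ref{thm:uniform}.
\end{proof}

\section{Open problems}
\label{sec:open}

\begin{enumerate}[leftmargin=*]
\item \textbf{Exact capacities.}
Determine $c_q(r)$ for some fixed $q\ge2$ and $r\ge1$. Even $c_2(1)$ remains
unknown.

\item \textbf{The next term for $q\ge3$.}
Lock codes lose $O_q(1/(r\ln r))$ by keeping their tracks apart. Determine
whether $c_q(r)-(q-1)\ln\xi_r$ has this order, and find its leading term.

\item \textbf{The constant for detection.}
Theorem~\ref{thm:detection} places $r\cdet_q(r)/(q-1)-\ln r+\ln\ln r$
asymptotically in $[0,\ln2]$. Determine its limit, if it exists.

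\item \textbf{The large-alphabet error term.}
The exponent $2/3$ in Corollary~\ref{cor:loss} comes from confining a random
walk. Decide whether another construction gives a smaller error.
\end{enumerate}

\section{Conclusion}
\label{sec:conclusion}

At large radius, the zero-error capacity of the limited permutation channel
has a simple form. Over a fixed alphabet, $q-1$ tracks of locks operate
almost independently, and each lock carries $\ln(4r/\ln r)+o(1)$ nats.
Theorem~\ref{thm:main} shows that no code improves on this, and
Theorem~\ref{thm:binary} sharpens the error term for binary words. Over all
alphabets at once, Theorem~\ref{thm:uniform} shows that the channel conveys,
to first order, one multiset per $2r$ symbols. For detection, the
corresponding window has length $r+1$.

\end{document}
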